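\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\setlist[enumerate]{label={\rm(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Rig}{\mathcal R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\BD}{\operatorname{BD}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Trace domains for BD]{On the Domains that Admit Traces\\ for Functions of Bounded Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the bounded open sets $\Omega\subset\R^n$ on which functions of bounded deformation satisfy an $L^1$ boundary trace inequality. With no a priori assumption on $\partial\Omega$, the inequality holds for $\BD(\Omega)$ if and only if it holds for $\BV(\Omega)$. Both are equivalent to a relative isoperimetric inequality together with an upper density bound for the boundary. The main step is an extension theorem for $\BD$ on these sets. Neither the coarea formula nor chains of balls are available, and we count instead the line segments that the boundary cuts out. The density bound cannot be removed from the extension theorem: we construct a planar domain which has the same $\BV$ and Sobolev spaces as a square, but on which the Sobolev embedding for $\BD$ fails.
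\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim and Scope}
Let $n\ge2$, let $\Omega\subset\R^n$ be open and bounded, and let $\mathbb A$ be a first order homogeneous differential operator with constant coefficients. The trace inequality
\begin{equation}\label{eq:intro}
\|u\|_{L^1(\partial\Omega)}\le C\big(\|u\|_{L^1(\Omega)}+\|\mathbb Au\|_{L^1(\Omega)}\big)
\end{equation}
has two data, the operator and the domain. The role of the operator was settled by \textsc{Breit, Diening \& Gmeineder} \cite{BDG}: \eqref{eq:intro} holds on all Lipschitz domains precisely when $\mathbb A$ is $\mathbb C$-elliptic.

The role of the domain is classical for the gradient. By the work of \textsc{Burago \& Maz'ya} \cite{BM} and \textsc{Anzellotti \& Giaquinta} \cite{AG}, the coarea formula turns \eqref{eq:intro} into an isoperimetric condition on the subsets of $\Omega$; see also \cite[Chapter~9]{Maz}. This argument is not available for the symmetric gradient $\E u=\frac12(Du+Du^\top)$, the operator of linearised elasticity and plasticity. Nor can $\E$ be reduced to the gradient, in view of \textsc{Ornstein}'s theorem \cite{Orn}. We are thus led to the following \textbf{classification problem}: \emph{Determine all bounded open sets on which \eqref{eq:intro} holds for $\mathbb A=\E$.}

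In mechanical terms, an isoperimetric condition says that a body is hard to cut in two. Inequality \eqref{eq:intro} for $\E$ says that it carries every balanced bounded surface load with bounded stress. The second property looks much stronger, since a well connected structure may still contain hinges and levers. We show that it is not stronger.

\subsection{Contextualisation and Function Spaces}
We write $\BD(\Omega)$ for the space of $u\in L^1(\Omega;\R^n)$ such that $\E u$ is a finite measure, with norm $\|u\|_{L^1(\Omega)}+|\E u|(\Omega)$. Traces in $\BD$ were constructed by \textsc{Strang \& Temam} \cite{ST} on $C^1$ domains, by \textsc{Babadjian} \cite{Bab} on Lipschitz domains, and in \cite{BDG} on non-tangentially accessible domains with Ahlfors regular boundary. For extension operators, and for Poincar\'e and Korn inequalities on John domains, we refer to \cite{GR,DG}. All these results join the points near the boundary to the interior through cones or chains of balls.

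The domains that admit $\BV$ traces need not have this structure. Consider two rooms separated by a wall in which a fine periodic array of windows takes up half of the area. As the period tends to zero, the $\BV$ trace constant stays bounded while the John constant blows up. Such walls may be stacked and nested, and the domain may also contain a dust of holes that looks unrectifiable over arbitrarily many scales. The geometry of these domains has recently been studied in \cite{SWZ}.

Rigidity in the presence of cracks has been investigated in fracture mechanics. The Korn--Poincar\'e inequalities of \textsc{Chambolle, Conti \& Francfort} \cite{CCF} and \textsc{Cagnetti, Chambolle \& Scardia} \cite{CCS} concern cracks of small area. The piecewise Korn inequality of \textsc{Friedrich} \cite{Fri} allows large cracks in the plane, at the price of further cuts. In our problem the boundary is not small, and no additional cuts are allowed in the conclusion.

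\subsection{Main Results}
To speak of boundary values on an arbitrary open set we put
\[
u^*(x):=\limsup_{r\to0}\fint_{B(x,r)\cap\Omega}|u|\,dy,\qquad x\in\partial\Omega .
\]
Thus $u^*=|\tr(u)|$ wherever the trace exists as a Lebesgue limit. With $P(E;\Omega)$ denoting the perimeter of $E$ in $\Omega$, we consider two conditions, in which $M,K\ge1$ and $v_0>0$ are constants:
\begin{align}
\Hs^{n-1}(\partial\Omega\cap B(x,r))&\le Mr^{n-1}&&\text{for all }x\in\R^n,\ r>0,\tag{U}\label{U}\\
|E|^{\frac{n-1}n}&\le K\,P(E;\Omega)&&\text{for all measurable }E\subset\Omega\text{ with }|E|\le v_0.\tag{I}\label{I}
\end{align}

\begin{theorem}[Trace theorem]\label{thm:main}
Let $\Omega\subset\R^n$ be open and bounded. Then the following are equivalent:
\begin{enumerate}
\item There is $C$ such that $\int_{\partial\Omega}u^*\,d\Hs^{n-1}\le C\|u\|_{\BD(\Omega)}$ for all $u\in\BD(\Omega)$.
\item There is $C$ such that $\int_{\partial\Omega}u^*\,d\Hs^{n-1}\le C\|u\|_{\BV(\Omega)}$ for all $u\in\BV(\Omega)$.
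\item $\Omega$ satisfies \eqref{U} and \eqref{I} for some $M,K,v_0$.
\end{enumerate}
\end{theorem}

The trace operator and the Gau{\ss}--Green formula on these sets are given in Corollary~\ref{cor:gauss}. The core of the proof is the next result.

\begin{theorem}[Extension theorem]\label{thm:ext}
Let $\Omega\subset\R^n$ be open and bounded and satisfy \eqref{U}. Then \eqref{I} holds for some $K,v_0$ if and only if there is $C$ such that every $u\in\BD(\Omega)$ is the restriction of some $v\in\BD(\R^n)$ with $\|v\|_{\BD(\R^n)}\le C\|u\|_{\BD(\Omega)}$.
\end{theorem}

One might hope that every $\BV$ extension domain is a $\BD$ extension domain. This is false, so \eqref{U} cannot be dropped.

\begin{theorem}\label{thm:counter}
There is an open subset $\Omega$ of the square $D=(0,1)^2$ with $|D\setminus\Omega|=0$ such that $\BV(\Omega)=\BV(D)$ and $W^{1,p}(\Omega)=W^{1,p}(D)$ for $1\le p\le\infty$, but $\BD(\Omega)$ does not embed into $L^2(\Omega)$. Moreover, there is $u\in C^\infty(\Omega;\R^2)$ with $u,\E u\in L^\infty(\Omega)$ and $\nabla u\notin L^1(\Omega)$.
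\end{theorem}

As in \cite{BDG}, we compare local approximations from the nullspace of the operator as we approach the boundary. The question is how to compare them without chains of balls. By \eqref{U}, a typical line meets $\partial\Omega$ only boundedly many times, and along each of the resulting segments $\E u$ controls the longitudinal component of $u$. We use this to show that a region where $u$ is small can be separated from a region where $u$ is very large by an arbitrarily short cut. Condition \eqref{I} forbids short cuts, so each local rigid motion is tied to one on a larger scale. Summing these comparisons with bounded overlap gives the extension.

We treat the symmetric gradient only. We do not decide for which other $\mathbb C$-elliptic operators Theorem~\ref{thm:main} remains true, and the extension we construct is not linear in $u$.

\subsection{Organisation of the paper}
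Section~\ref{sec:segments} collects estimates along segments, and Section~\ref{sec:cut} contains the separation result. Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext}. In Section~\ref{sec:whole} we prove an auxiliary trace inequality on the whole space. Section~\ref{sec:traces} gives the proofs of Theorems~\ref{thm:main} and~\ref{thm:counter} and the Gau{\ss}--Green formula.

\section{Segments and Rigid Motions}\label{sec:segments}

\subsection{General Notation}
We abbreviate $\Hs:=\Hs^{n-1}$, and $\Hs_\infty(S)$ is the infimum of $\sum r_i^{n-1}$ over all covers of $S$ by balls of radii $r_i$. The \emph{proportion} of a subset is its measure divided by that of the ambient set. The nullspace $\Rig$ of $\E$ consists of the rigid motions $x\mapsto b+Rx$ with $R^\top=-R$. We put $\|a\|_B:=\sup_B|a|$; on $\Rig$ these norms are uniformly equivalent for intersecting balls of comparable radii.

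A dyadic cube $Q$ has side $\ell(Q)$ and centre $x_Q$, and $B_Q:=B(x_Q,3\sqrt n\,\ell(Q))$. If $Q'$ is a child of $Q$, then $B_{Q'}\subset\frac34B_Q$. If $Q'$ touches $Q$ and $\ell(Q')\le\ell(Q)/2$, then $B_{Q'}\subset B_Q$.

We use the following standard facts, see \cite{Tem,BDG}. On a ball of radius $r$ one has $\inf_{a\in\Rig}\|v-a\|_{L^1(B)}\le Cr|\E v|(B)$. For $v\in\BD(\R^n)$ one has $\|v\|_{L^{n/(n-1)}}\le C|\E v|(\R^n)$, and bounded subsets of $\BD(\R^n)$ are relatively compact in $L^1_{\rm loc}$. On any open set, each $u\in\BD(\Omega)$ is the $L^1$ limit of maps $u_j\in C^\infty(\Omega)$ with $|\E u_j|(\Omega)\to|\E u|(\Omega)$.

\subsection{Pairs of points}
For $x\ne y$ let $\xi_{xy}:=(y-x)/|y-x|$. If $u$ is $C^1$ near the segment $[x,y]$, then
\begin{equation}\label{eq:ftc}
|(u(y)-u(x))\cdot\xi_{xy}|\le\int_{[x,y]}|\E u| .
\end{equation}
A pair $(x,y)$ is \emph{blocked} by a closed set $S$ if $[x,y]\cap S\neq\emptyset$.

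We measure oriented lines $z+\R\xi$, where $\xi\in\Sph$ and $z\in\xi^\perp$, by $dz\,d\xi$. Let $B$ be a ball of radius $r$. By polar coordinates, the map from pairs to lines sends the normalised measure on $B\times B$ to a measure with density at most $Cr^{1-n}$. Hence, for $g\ge0$,
\begin{gather}
\text{the pairs in $B\times B$ blocked by $S$ have proportion at most }Cr^{1-n}\Hs_\infty(S\cap B),\label{eq:blocked}\\
\fint_B\fint_B\int_{[x,y]}g\;dx\,dy\le Cr^{1-n}\int_Bg .\label{eq:mean}
\end{gather}
We also recall from \cite[Theorem~7.7]{Mat} that
\begin{equation}\label{eq:crofton}
\int_{\xi^\perp}\#\big(S\cap(z+\R\xi)\big)\,dz\le C\,\Hs(S).
\end{equation}
If $b\in\Rig\setminus\{0\}$, then $b(x)\cdot\xi_{xy}\ne0$ for almost every pair. By compactness, for each $\theta>0$ there is $c(\theta)>0$ such that for all $b\in\Rig$
\begin{equation}\label{eq:remez}
\text{the pairs in $B\times B$ with }|b(x)\cdot\xi_{xy}|<c(\theta)\|b\|_B\text{ have proportion at most }\theta/2 .
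\end{equation}
In particular, $\|b\|_B\le C(\theta)\sup_G|b|$ if $G\subset B$ has proportion at least $\theta$.

The first lemma is a weak form of the inequality in \cite{CCF}.

\begin{lemma}\label{lem:rigid}
For each $\tau>0$ there are $\eps_1,C>0$ with the following property. If $B$ has radius $r$, $S$ is closed, $\Hs_\infty(S\cap B)\le\eps_1r^{n-1}$ and $u\in C^1(B\setminus S)$, then there is $a\in\Rig$ such that
\[
|u-a|\le Cr^{1-n}\int_{B\setminus S}|\E u|
\]
outside a subset of $B$ of proportion $\tau$.
\end{lemma}

\begin{proof}
Let $B=B(0,1)$ and $\lambda:=\eps_1^{-1}\int_{B\setminus S}|\E u|$. Call a pair good if it is not blocked and $\int_{[x,y]}|\E u|\le\lambda$. By \eqref{eq:blocked} and \eqref{eq:mean}, the other pairs have proportion at most $C_n\eps_1$. If $\eps_1$ is small, we can therefore choose $z_0,\dots,z_n$ in fixed small balls around $0,e_1/2,\dots,e_n/2$ such that all pairs $(z_i,z_j)$ with $i\neq j$ are good, and each $z_i$ forms a good pair with all but a proportion $C_n\eps_1$ of the points of $B$.

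By \eqref{eq:ftc}, the affine interpolant of $u$ at the $z_i$ has symmetric gradient at most $C\lambda$. So there is $a\in\Rig$ with $|u(z_i)-a(z_i)|\le C\lambda$ for all $i$. If $x$ forms a good pair with every $z_i$, then $|(u-a)(x)\cdot(x-z_i)|\le C\lambda$ for all $i$. Taking differences gives $|(u-a)(x)|\le C\lambda$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $B$ have radius $r$, let $S$ be closed, $u\in C^1(B\setminus S)$ and $a,a'\in\Rig$. Let $\Pi\subset B\times B$ be a set of unblocked pairs of proportion at least $\theta$ such that $|u(x)-a(x)|\le\lambda$ and $|u(y)-a'(y)|\le\lambda$ for $(x,y)\in\Pi$. Then
\[
\|a-a'\|_B\le C(\theta)\Big(\lambda+r^{-2n}\iint_\Pi\int_{[x,y]}|\E u|\;dx\,dy\Big).
\]
\end{lemma}

\begin{proof}
Since $a'(x)\cdot\xi_{xy}=a'(y)\cdot\xi_{xy}$, \eqref{eq:ftc} gives $|(a-a')(x)\cdot\xi_{xy}|\le2\lambda+\int_{[x,y]}|\E u|$ on $\Pi$. Integrate over $\Pi$ and use \eqref{eq:remez}.
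\end{proof}

\subsection{Counting segments}
Given a closed set $S$, let
\[
\rho(x,\xi):=\inf\{t\ge0\colon x+t\xi\in S\},
\]
and let $\omega_r(x)$ be the proportion of directions $\xi$ with $\rho(x,\xi)+\rho(x,-\xi)\le r$. Thus $\omega_r$ measures how far $x$ is enclosed by $S$ on scale $r$. Summing segment lengths over scales, as we do next, is an idea used by \textsc{Cheeger, Kleiner \& Naor} \cite{CKN}. We fix $c_0:=4^{-n-2}$.

\begin{lemma}\label{lem:count}\leavevmode
\begin{enumerate}
\item For $A\ge1$, summing over the powers of two $\ell\le R$,
\[
\sum_{\ell\le R}\frac1\ell\int_{B(x,R)}\omega_{A\ell}\,dy\le CA\,\Hs(S\cap B(x,3AR)).
\]
\item Let $B$ have radius $r$ and let $x\in\frac34B$. If $(x,y)$ is blocked for all but a proportion $4c_0$ of the points $y\in B$, then $\omega_{4r}(x)\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $L:=\rho(y,\xi)+\rho(y,-\xi)$. The sum of $1/\ell$ over those $\ell\le R$ with $L\le A\ell$ is at most $2A/L$, and it vanishes if $L>AR$. On a fixed line, the integral of $1/L$ over a segment between consecutive points of $S$ equals one. Now use \eqref{eq:crofton}.

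(b) If $\rho(x,\xi)>2r$, then the points $x+t\xi$ with $t<r/4$ lie in $B$ and are not blocked from $x$. So these directions have proportion at most $4^n\cdot4c_0=\frac14$.
\end{proof}

\section{Separating Small Values from Large Values}\label{sec:cut}

The next result replaces the coarea formula. The crack $S$ may be large, while the new cut is as small as we please.

\begin{proposition}\label{prop:cut}
For all $M\ge1$ and $\eta>0$ there is $\Lambda$ with the following property. Let $B=B(0,1)$, let $S$ be closed with $\Hs(S\cap2B)\le M$, and let $u\in C^1(2B\setminus S)$ satisfy $\int_{2B\setminus S}|\E u|\le1$. Then there is a Borel set $E\subset B$ with
\[
\Hs\big((B\cap\partial E)\setminus S\big)\le\eta,\qquad
\big|(B\cap\{|u|\le1\})\setminus E\big|\le\eta,\qquad
\big|E\cap\{|u|\ge\Lambda\}\big|\le\eta .
\]
\end{proposition}

\begin{proof}
We shall choose $\gamma$ small, then $T$ large, then $\eta'$ small. The constants $c,C$ in this proof depend only on $n$.

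\emph{Step 1: Choice of a level.} Let $\sigma$ be the measure on pairs $(p,\xi)$, $p\in S\cap2B$, obtained by counting the points $p$ on each line $z+\R\xi$ and integrating in $dz\,d\xi$. By \eqref{eq:crofton} its mass is at most $CM$. Almost every line meets $S\cap2B$ in a finite set and carries a finite integral of $|\E u|$. Hence
\[
h(p,\xi):=\lim_{s\downarrow0}u(p-s\xi)\cdot\xi
\]
exists $\sigma$-almost everywhere. The intervals $[t/T,2Tt]$ with $t=(3T^2)^i/\eta'$, $i\ge0$, are disjoint. So for some $i\le CM/\eta'$
\begin{equation}\label{eq:level}
\sigma(\{t/T\le|h|\le2Tt\})+|2B\cap\{t<|u|<Tt\}|\le\eta' .
\end{equation}
Then $Tt\le\Lambda$ for some $\Lambda=\Lambda(n,M,T,\eta')$. Put
\[
A_-:=\{|u|\le t\},\qquad A_0:=\{t<|u|<Tt\},\qquad A_+:=\{|u|\ge Tt\},
\]
and let $d_-(Q),d_0(Q),d_+(Q)$ be the proportions of these sets in $B_Q$.

\emph{Step 2: Stopping.} We take a translate of the dyadic grid, to be chosen in Step 4. We start from the cubes that meet $B$ and have a fixed small side $\ell_0=\ell_0(n)$, so that all balls used below lie in $2B$. A cube $Q$ is \emph{discarded} if
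\[
d_0(Q)>\gamma\qquad\text{or}\qquad\int_{B_Q\setminus S}|\E u|>T^{-2}t\,\ell(Q)^{n-1}.
\]
Otherwise it is \emph{low} if $d_+(Q)\le\gamma$ and \emph{high} if $d_-(Q)\le\gamma$. In the remaining case it is \emph{split}, and we pass to its children. For small $\eta'$ no initial cube is discarded.

Let $P$ be split. By \eqref{eq:mean}, all but a proportion $C/T$ of the pairs in $B_P\times B_P$ satisfy
\begin{equation}\label{eq:smallint}
\int_{[x,y]\setminus S}|\E u|\le t/T .
\end{equation}
Call a pair \emph{separated} if, possibly after exchanging the two points, $|u(y)|\ge\sqrt T\max\{|u(x)|,t\}$. If such a pair is unblocked and satisfies \eqref{eq:smallint}, then $|u(y)\cdot\xi_{xy}|\le2T^{-1/2}|u(y)|$. For fixed $y$ this holds for a proportion at most $CT^{-1/2}$ of the points $x$. Consequently,
\begin{equation}\label{eq:sep}
\text{the unblocked separated pairs in $B_P\times B_P$ have proportion at most }CT^{-1/2}.
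\end{equation}
All pairs in $A_-\times A_+$ are separated, and $d_\pm(P)>\gamma$. So $B_P$ meets $S$ if $T$ is large. It follows that the low, high and discarded cubes cover $B\setminus S$ and form a locally finite family away from $S$.

\emph{Step 3: Discarded cubes.} Let $Q$ be discarded, with parent $P$. Suppose first that $d_0(Q)>\gamma$, so that $d_0(P)>2^{-n}\gamma$. Each point of $A_0$ is separated from all of $A_-$ or from all of $A_+$. By \eqref{eq:sep}, a proportion at least $c\gamma^2$ of the pairs in $B_P\times B_P$ is blocked and has $x\in A_0$. Removing a proportion $C/T$, we may assume that they satisfy \eqref{eq:smallint} and $|u(x)\cdot\xi_{xy}|\ge2t/T$. The first point $p$ of $S$ on $[x,y]$ then has $t/T\le|h(p,\xi_{xy})|\le2Tt$. Therefore
\[
\ell(P)^{n-1}\le C\gamma^{-2}\,\sigma(\{(p,\xi)\colon p\in B_P,\ t/T\le|h|\le2Tt\}).
\]
If $Q$ is discarded for the other reason, then $\ell(P)^{n-1}\le CT^2t^{-1}\int_{B_P\setminus S}|\E u|$. By Vitali's lemma and \eqref{eq:level}, the closures of the discarded cubes are covered by open balls $D_i$, each of the form $5B_P$, whose radii satisfy
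\begin{equation}\label{eq:discard}
\sum_ir_i^{n-1}\le C(\gamma^{-2}+T^2)\eta' .
\end{equation}
These balls are locally finite away from $S$.

Let $E$ consist of the points of $B$ that lie in a low cube and in no $D_i$. The two volumes in the statement are at most $C\gamma+C\sum r_i^n$. Moreover, $(B\cap\partial E)\setminus S$ is contained in $\Sigma\cup\bigcup_i\partial D_i$, where $\Sigma$ is the union of the sets $\overline Q\cap\overline{Q'}$ over all pairs of one low and one high cube.

\emph{Step 4: The set $\Sigma$.} Let $Q$ and $Q'$ be such cubes with $\overline Q\cap\overline{Q'}\ne\emptyset$ and $\ell(Q')\le\ell(Q)$. Assume that $Q$ is low and $Q'$ is high; the other case is symmetric. Then $d_+(Q)\le\gamma$ and $d_+(Q')\ge1-2\gamma$, so $\ell(Q')<\ell(Q)$ for small $\gamma$. Let $R\supset Q'$ be the largest grid cube with $\ell(R)\le\ell(Q)/2$ and $d_+(R)>c_0$. Since $B_R\subset B_Q$, the parent $P$ of $R$ satisfies
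\[
\ell(P)\le C\gamma^{1/n}\ell(Q)\le\ell(Q)/2 .
\]
Hence $d_+(P)\le c_0$. Also, $P$ is split and $\overline Q\cap\overline{Q'}\subset\partial P$.

The set $A_+\cap B_R\subset\frac34B_P$ has proportion at least $2^{-n}c_0$ in $B_P$, and $d_-(P)\ge1-c_0-\gamma$. By \eqref{eq:sep}, at least half of its points satisfy the hypothesis of Lemma~\ref{lem:count}(b) in $B_P$. Thus $\int_{B_P}\omega_{C\ell(P)}\ge c\,\ell(P)^n$.

Let $2^m$ be a suitable power of two comparable to $\gamma^{-1/n}$. Then $P$ touches a face of a grid cube of side $2^m\ell(P)\le\ell_0$. Let $N_\ell$ be the $C\ell$-neighbourhood of all grid faces of side $2^m\ell$. We obtain
\[
\Hs(\Sigma)\le C\sum_{\ell\le2^{-m}\ell_0}\frac1\ell\int_{N_\ell\cap\frac32B}\omega_{C\ell}\,dy .
\]
The right-hand side depends on the grid only through the sets $N_\ell$. Following \cite{NTV}, we translate the grid by a random vector in $[0,\ell_0)^n$. A given point then lies in $N_\ell$ with probability at most $C\gamma^{1/n}$. By Lemma~\ref{lem:count}(a), some translate has $\Hs(\Sigma)\le C\gamma^{1/n}M$. Together with \eqref{eq:discard}, this proves the claim.
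\end{proof}

\section{Rigid Approximations and Extension}\label{sec:ext}

\subsection{Assumptions on the Domain}
In this section $\Omega$ satisfies \eqref{U} and \eqref{I}, and $u\in C^\infty(\Omega)\cap\BD(\Omega)$ is extended by zero. We put $\Gamma:=\partial\Omega$, $\mu(A):=\Hs(A\cap\Gamma)$ and $\nu(A):=\int_{A\cap\Omega}|\E u|$. Blocked pairs and the functions $\rho,\omega$ refer to $S=\Gamma$ unless stated otherwise. An \emph{obstacle} is a finite union $O$ of closed balls, and its \emph{size} $s(O)$ is the sum of the $(n-1)$-th powers of their radii.

Define $\kappa$ by $2\kappa|B(0,1)|=(4nK)^{-n}$, and fix a power of two $\ell_0$ with $|B(0,48\sqrt n\,\ell_0)|\le v_0$. We choose in turn
\[
\delta\le c_n\kappa^2,\qquad\tau\le c_n\delta,\qquad\eps\text{ small in terms of }n,\delta,\tau,\qquad N\ge M/(\eps\tau),
\]
with $N$ a power of two. Here and below, $c_n$ and $C_n$ depend only on $n$, whereas $c$ and $C$ may depend on $\Omega$ and on all these parameters.

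Let $W$ be a dyadic cube of side $\ell\le\ell_0/N$. We put
\[
B_W^*:=B(x_W,16\sqrt n\,N\ell),
\]
and call $W$ \emph{clean} if $\mu(2B_W)\le\eps\ell^{n-1}$. Every pair in $\Omega\times(\R^n\setminus\Omega)$ is blocked. So by \eqref{eq:blocked}, if $W$ is clean, then either $\Omega$ or its complement has proportion at most $C_n\eps$ in $B_W$. In the second case we call $W$ an \emph{inner cube}.

For an inner cube we choose $a_W\in\Rig$ and $\lambda_W\ge0$, with $\lambda_W$ minimal, such that $|u-a_W|\le\lambda_W$ outside a proportion $\tau$ of $B_W$. The minimum exists by compactness. The set
\[
G_W:=\{x\in B_W\cap\Omega\colon|u(x)-a_W(x)|\le\lambda_W\}
\]
misses at most a proportion $2\tau$ of $B_W$. Lemma~\ref{lem:rigid} with $S=\Gamma\cup O$ gives
\begin{equation}\label{eq:lambda}
\lambda_W\le C\ell^{1-n}\nu(B_W\setminus O)\qquad\text{whenever }s(O)\le\sqrt\eps\,\ell^{n-1}.
\end{equation}

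Let $B$ be a ball of radius at least $N\ell/2$. By \eqref{U}, the cubes of side $\ell$ that are not clean fill a proportion at most $C_nM/(\eps N)$ of $B$. Hence, with $V$ running over the inner cubes of side $\ell$,
\begin{equation}\label{eq:most}
\Big|(B\cap\Omega)\setminus\bigcup_V(V\cap G_V)\Big|\le C_n\tau|B| .
\end{equation}

\subsection{Comparison of rigid motions}
The following lemma is the only place in this section where \eqref{I} enters.

\begin{lemma}\label{lem:growth}
There are $\eta,C>0$ with the following property. If $W$ is an inner cube of side $\ell$ and $s(O)\le\eta\ell^{n-1}$, then
\[
G_W^O:=\big\{x\in\Omega\setminus O\colon|u(x)-a_W(x)|\le C\ell^{1-n}\nu(2B_W^*\setminus O)\big\}
\]
has proportion at least $\kappa$ in every ball $B(x_W,r)$ with $2B_W\subset B(x_W,r)\subset B_W^*$.
\end{lemma}

\begin{proof}
By scaling we may assume $\ell=1$. Let $\lambda>\max\{\lambda_W,\nu(2B_W^*\setminus O)\}$. We apply Proposition~\ref{prop:cut}, rescaled to $B_W^*$, with $S=\Gamma\cup\partial O$ and with the map that equals $(u-a_W)/\lambda$ in $\Omega\setminus O$ and zero elsewhere. We intersect the resulting set with $\Omega\setminus O$. If the tolerance in the proposition is small, this gives $E\subset\Omega\setminus O$ with
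\[
P(E;\Omega\cap B_W^*)\le C_n\eta,\qquad|E\cap B_W|\ge\tfrac12|B_W|,\qquad|E\cap\{|u-a_W|\ge\Lambda\lambda\}|\le\eta .
\]
Let $f(r):=|E\cap B(x_W,r)|$. By \eqref{I}, $f^{(n-1)/n}\le K(C_n\eta+f')$ almost everywhere. For small $\eta$ and $r\ge3\sqrt n$ the first term on the right can be absorbed, so that $(f^{1/n})'\ge(2nK)^{-1}$. Hence $f(r)\ge(r/(4nK))^n=2\kappa|B(x_W,r)|$ for the radii in question. Remove the exceptional set of measure $\eta$, let $\lambda$ decrease to the maximum, and use \eqref{eq:lambda}.
\end{proof}

An inner cube $W$ of side $\ell$ is called \emph{active} if both of the following hold:
\begin{enumerate}[label={\rm(A\arabic*)}]
\item $\mu(B_W^*)\ge\delta(N\ell)^{n-1}$.
\item $\rho(x,\xi)\le32\sqrt n\,N\ell$ for a proportion at least $\delta$ of $(x,\xi)\in W\times\Sph$.
\end{enumerate}
Otherwise it is called \emph{passive}. If (A1) fails, then the blocked pairs have proportion at most $C_n\delta$ in $B_W^*\times B_W^*$, by \eqref{eq:blocked}. If (A2) fails, then they have proportion at most $2^n\delta$ in $W\times B_W^*$.

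\begin{lemma}\label{lem:passive}
Let $W$ be a passive cube of side $\ell$.
\begin{enumerate}
\item The complement of $\Omega$ has proportion less than $(3/16)^nc_0$ in $B_W^*$.
\item There is $\eta>0$ such that, for every inner cube $W'$ of side $\ell$ with $|x_W-x_{W'}|\le8\sqrt n\,N\ell$ and every obstacle with $s(O)\le\eta\ell^{n-1}$,
\[
\ell^{n-1}\|a_W-a_{W'}\|_{B_W^*}\le C\nu(3B_W^*\setminus O).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=G_W^O\cap B_W^*$ if (A1) fails, and $X:=G_W\cap W$ otherwise. These sets have proportion at least $\kappa$ in $B_W^*$ and at least $\frac12$ in $W$, respectively. Let $Y\subset B_W^*$ have proportion at least $\min\{2^{-n}\kappa,(3/16)^nc_0\}$. By the choice of $\delta$, at least half of the pairs in $X\times Y$ are unblocked.

Since $X\subset\Omega$, the set $Y$ cannot be $B_W^*\setminus\Omega$. This proves (a).

For (b) take $Y:=G_{W'}^O\cap\frac12B_{W'}^*$, which is large enough by Lemma~\ref{lem:growth}. The unblocked pairs in $X\times Y$ have proportion at least $c$ in $B_W^*\times B_W^*$. If $\eta$ is small, \eqref{eq:blocked} shows that half of them are not blocked by $O$ either. The claim follows from Lemma~\ref{lem:link} with $S=\Gamma\cup O$, together with \eqref{eq:mean} and \eqref{eq:lambda}.
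\end{proof}

\subsection{Summation over scales}
The freedom to avoid obstacles turns a packing condition into bounded overlap.

\begin{lemma}\label{lem:overlap}
Let finitely many dyadic cubes $W$ carry weights $\theta_W\ge0$ such that
\[
\sum_{W\subset B(x,r)}\theta_W\ell(W)^{n-1}\le Ar^{n-1}\qquad\text{for all }x,r.
\]
Then for each $\eta>0$ there are obstacles $O_W$ with $s(O_W)\le\eta\ell(W)^{n-1}$ and
\[
\sum_W\theta_W\mathbf 1_{3B_W^*\setminus O_W}\le C(A,\eta).
\]
\end{lemma}

\begin{proof}
Let $g_W$ be the sum of $\theta_V\mathbf 1_{3\overline{B_V^*}}$ over the cubes $V$ with $\ell(V)<\ell(W)$. The set $F:=3\overline{B_W^*}\cap\{g_W\ge J\}$ is compact. By Frostman's lemma \cite[Theorem~8.8]{Mat} it carries a measure $\varpi$ with $\varpi(B(x,r))\le r^{n-1}$ for all balls and $\varpi(F)\ge c_n\Hs_\infty(F)$. Then
\[
J\varpi(F)\le\int g_W\,d\varpi\le C\sum_{V\subset10B_W^*}\theta_V\ell(V)^{n-1}\le CA\ell(W)^{n-1}.
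\]
For $J=J(A,\eta)$ large, $F$ is thus contained in an obstacle $O_W$ of the required size.

Given $z$, take a largest $W$ with $z\in3B_W^*\setminus O_W$. The smaller cubes contribute less than $J$ to the sum at $z$, and the cubes of the same size contribute at most $CA$.
\end{proof}

Fix $k\ge1$ and put $\ell_k:=2^{-k}\ell_0$. Let $\mathcal A$ be the finite family of active cubes with $\ell_k\le N\ell(W)<\ell_0$. No constant below depends on $k$.

\begin{proposition}\label{prop:parents}
To each $W\in\mathcal A$ one can assign an inner cube $\widehat W$ of side $2\ell(W)$ that meets $B(x_W,N\ell(W))$, in such a way that
\[
\sum_{W\in\mathcal A}\ell(W)^{n-1}\|a_W-a_{\widehat W}\|_{B_W^*}\le C\nu(\Omega).
\]
\end{proposition}

\begin{proof}
Let $W\in\mathcal A$ have side $\ell$. Consider the $(x,\xi)\in W\times\Sph$ with
\begin{equation}\label{eq:see}
x\in G_W\qquad\text{and}\qquad\ell\le\rho(x,-\xi)\le32\sqrt n\,N\ell .
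\end{equation}
Since $W$ is clean, $\rho(x,-\xi)<\ell$ holds only for a proportion $C_n\eps$. So by (A2), \eqref{eq:see} holds for a proportion at least $\delta/2$. We call $W$ \emph{open} if a proportion at least $\delta/4$ satisfies both \eqref{eq:see} and $\rho(x,\xi)>N\ell$. Otherwise we call it \emph{closed}.

\emph{Step 1: Open cubes.} Consider the pairs $(x,y)$ with $|x-y|<N\ell/2$ for which $(x,\xi_{xy})$ has both properties. They are unblocked, they have $y\in\Omega\cap B(x_W,N\ell)$, and their measure is at least $c_n\delta N^n\ell^{2n}$. By \eqref{eq:most} and the choice of $\tau$, there is an inner cube $\widehat W$ as in the statement such that the pairs with $y\in G_{\widehat W}$ have measure at least $c\ell^{2n}$. Every point $z$ on the segment of such a pair satisfies $\ell\le\rho(z,-\xi_{xy})\le C\ell$. Lemma~\ref{lem:link} and polar coordinates give
\[
\ell^{n-1}\|a_W-a_{\widehat W}\|_{B_W^*}\le C\ell^{n-1}(\lambda_W+\lambda_{\widehat W})+C\int_{B_W^*}\int_{\Sph}\mathbf 1_{\{\ell\le\rho(z,-\xi)\le C\ell\}}\,d\xi\,d\nu(z).
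\]
For fixed $(z,\xi)$, only boundedly many cubes $W$ contribute to the last term. These terms therefore sum to at most $C\nu(\Omega)$.

\emph{Step 2: Closed cubes.} A closed cube satisfies $\int_W\omega_{C\ell}\ge\delta\ell^n/4$. By Lemma~\ref{lem:count}(a) and \eqref{U}, the closed cubes satisfy the hypothesis of Lemma~\ref{lem:overlap} with weights one. Let $O_W$ be the resulting obstacles, with $\eta$ from Lemma~\ref{lem:growth}. By that lemma and \eqref{eq:most}, there is an inner cube $\widehat W$ as in the statement with $|G_W^{O_W}\cap G_{\widehat W}|\ge c\ell^n$. Hence
\[
\ell^{n-1}\|a_W-a_{\widehat W}\|_{B_W^*}\le C\ell^{n-1}\lambda_{\widehat W}+C\nu(3B_W^*\setminus O_W),
\]
and the last terms sum to at most $C\nu(\Omega)$.

\emph{Step 3: The terms $\lambda_V$.} Let $\mathcal V$ consist of all $W$ and $\widehat W$ with $W\in\mathcal A$. Each cube equals $\widehat W$ for boundedly many $W$, so it remains to bound $\sum_{V\in\mathcal V}\ell(V)^{n-1}\lambda_V$. By Vitali's lemma and (A1), the balls $B_W^*\subset2B_V$ with $W\in\mathcal A$ are covered by an obstacle $O'_V$ with
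\[
s(O'_V)\le C_n\delta^{-1}\mu(2B_V)\le\sqrt\eps\,\ell(V)^{n-1}.
\]
By \eqref{eq:lambda}, $\ell(V)^{n-1}\lambda_V\le C\nu(B_V\setminus O'_V)$.

If $V'\in\{W,\widehat W\}$, then $B_{V'}\subset B_W^*$. So if $z\in B_V\cap B_{V'}$ and $\ell(V')\le c_n\ell(V)/N$, then $z\in O'_V$. Thus the sets $B_V\setminus O'_V$ have bounded overlap, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
Suppose that extensions exist. Applying the Sobolev inequality to an extension of $\mathbf 1_Ee_1$ gives $|E|^{(n-1)/n}\le C(|E|+P(E;\Omega))$, and \eqref{I} follows.

Conversely, assume \eqref{I}. Our extensions will be supported in a fixed bounded set. By smooth approximation and compactness it then suffices to treat smooth $u$.

\emph{Step 1: A piecewise rigid approximation.} Let $Q$ be a dyadic cube of side $\ell_k$. Let $S(Q)$ be the smallest dyadic cube $S\supset Q$ with
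\[
\ell(S)\le\ell_0\qquad\text{and}\qquad|B_S\setminus\Omega|\le c_0|B_S|,
\]
if there is one. For each such $S$ we use \eqref{eq:most} to choose an inner cube $W_S$ of side $\ell(S)/N$ that meets $B_S$. On $Q$ we define $v_k:=a_{W_{S(Q)}}$, and we put $v_k:=0$ there if $S(Q)$ is undefined. The $v_k$ are supported in a fixed bounded set.

Suppose that $S=S(Q)\ne Q$. Then $S$ has a child $R$ with $|B_R\setminus\Omega|>c_0|B_R|$. The points of $B_R\setminus\Omega$ are blocked from all of $\Omega$, so Lemma~\ref{lem:count}(b) gives $\int_{B_S}\omega_{C\ell(S)}\ge c\,\ell(S)^n$. By Lemma~\ref{lem:count}(a) and \eqref{U}, these cubes satisfy
\begin{equation}\label{eq:stones}
\sum_{S\subset B(x,r)}\ell(S)^{n-1}\le Cr^{n-1}.
\end{equation}

\emph{Step 2: The jump across one face.} The map $v_k$ can jump only across a common face $F$ of two cubes $Q,Q'$ of side $\ell_k$ of the following kind: $S=S(Q)$ is defined, and $S'=S(Q')$ is either undefined, or different from $S$ with $\ell(S')\ge\ell(S)$. Then $Q'\not\subset S$, so $F\subset\partial S$.

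Fix $z\in F$. We call an inner cube $W$ \emph{near} $F$ if
\[
N\ell(W)\ge\ell(S)\qquad\text{and}\qquad|x_W-z|\le4\sqrt n\,N\ell(W).
\]
In this case $F\subset B_W^*$. The cubes $W_S$ and $W_{S'}$ are near $F$, and so is $\widehat W$ whenever $W\in\mathcal A$ is near $F$.

Let $W$ be near $F$, with $N\ell(W)<\ell(S')$, or with $N\ell(W)<\ell_0$ if $S'$ is undefined. We claim that $W\in\mathcal A$. Indeed, the dyadic cube $R\supset Q'$ of side $N\ell(W)$ satisfies $B_R\subset B_W^*$ and $|B_R\setminus\Omega|>c_0|B_R|$. So $W$ is active by Lemma~\ref{lem:passive}(a).

We may therefore iterate $W\mapsto\widehat W$, starting from $W_S$, until we reach the side $\ell(S')/N$. From then on we iterate simultaneously on this cube and on $W_{S'}$, as long as both current cubes belong to $\mathcal A$. We stop at two cubes $V,V'$ near $F$ of equal side. Either one of them, say $V$, is passive, or their side is $\ell_0/N$. If $S'$ is undefined, we iterate from $W_S$ until we reach a cube $V$ of side $\ell_0/N$, and we put $a_{V'}:=0$. In all cases
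\begin{equation}\label{eq:jump}
\sup_F|[v_k]|\le\sum_W\|a_W-a_{\widehat W}\|_{B_W^*}+\|a_V-a_{V'}\|_{B_V^*},
\end{equation}
where $W$ runs over the cubes from which a step was taken.

\emph{Step 3: Summation over the faces.} Call $F$ \emph{trivial} if $S=Q$ and no step was taken. Then $V$ is passive and has side $\ell_k/N$. By Lemma~\ref{lem:passive}(b) with $O=\emptyset$, the jumps across the trivial faces have total integral at most $C\nu(\Omega)$.

If $F$ is not trivial, then either $S\ne Q$, or $W_S$ is active and so $\mu(CB_Q)\ge\delta\ell_k^{n-1}$. By \eqref{eq:stones} and \eqref{U},
\begin{equation}\label{eq:faces}
\text{the nontrivial faces in $B(x,r)$ with $\ell(S)\le r$ have total area at most }Cr^{n-1}.
\end{equation}
We integrate \eqref{eq:jump} over these faces and estimate three contributions.

First, by \eqref{eq:faces}, a cube $W\in\mathcal A$ is near nontrivial faces of total area at most $C\ell(W)^{n-1}$. So the sums in \eqref{eq:jump} contribute at most $C\nu(\Omega)$, by Proposition~\ref{prop:parents}.

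Second, for a passive cube $V$, let $\theta_V\ell(V)^{n-1}$ be the total area of the nontrivial faces for which the iteration stops because of $V$. Each face is counted for one cube only. So by \eqref{eq:faces} these weights satisfy the hypothesis of Lemma~\ref{lem:overlap}. With the resulting obstacles, Lemma~\ref{lem:passive}(b) bounds this contribution by
\[
C\sum_V\theta_V\,\nu(3B_V^*\setminus O_V)\le C\nu(\Omega).
\]

Third, a cube $V$ of side $\ell_0/N$ satisfies $\|a_V\|_{B_V^*}\le C(\lambda_V+\|u\|_{L^1})\le C\|u\|_{\BD(\Omega)}$, and the nontrivial faces have total area at most $C$.

Altogether, $|\E v_k|(\R^n)\le C\|u\|_{\BD(\Omega)}$.

\emph{Step 4: The limit.} By the Sobolev inequality and compactness, a subsequence of $(v_k)$ converges in $L^1$ to some $v\in\BD(\R^n)$ with $\|v\|_{\BD}\le C\|u\|_{\BD(\Omega)}$. Let $x\in\Omega$ and let $k$ be large. The cube $Q\ni x$ has $S(Q)=Q$, and $W=W_Q$ has $\lambda_W\le C\ell_k\sup_{B_W}|\E u|\to0$. Since $u$ is continuous at $x$, we get $\|a_W-u(x)\|_{B_W^*}\to0$. Thus $v_k(x)\to u(x)$, and $v=u$ in $\Omega$.\qed

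\section{A Trace Inequality on the Whole Space}\label{sec:whole}

To pass from extensions to traces we need the following estimate. For the gradient it goes back to \textsc{Meyers \& Ziemer} \cite{MZ}. For $\E$, the case of codimension one is left open in \cite{GRVS}. We know of no published proof and therefore include one. It uses the monotonicity of the $L^1$ norm under averaging, as in the work of \textsc{Ayoush, Stolyarov \& Wojciechowski} \cite{ASW} and \textsc{Stolyarov} \cite{Sto}. All constants in this section depend only on $n$.

\begin{proposition}\label{prop:whole}
Let $\mu$ be a Borel measure with $\mu(B(x,r))\le r^{n-1}$ for all balls. Then, for all $v\in\BD(\R^n)$,
\[
\int\sup_{0<r\le1/32}\fint_{B(x,r)}|v|\,dy\;d\mu(x)\le C\|v\|_{\BD(\R^n)} .
\]
\end{proposition}

By mollification and Fatou's lemma we may assume that $v$ is smooth. We write $m:=\E v$.

\subsection{Local directions}
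For $k\ge0$ let $h_k:=128^{-k}$, and let $\varphi_k$ be the normalised indicator function of $B(0,h_k)$. For $k<l\le\infty$ put $\varphi_{k,l}:=\varphi_k*\dots*\varphi_{l-1}$. This kernel is supported in $B(0,2h_k)$ and equals $|B(0,h_k)|^{-1}$ on $B(0,h_k/2)$. Define
\[
m_k:=\varphi_{k,\infty}*m,\qquad g_k:=\varphi_k*|m_{k+1}|-|m_k|,\qquad D_k:=\sum_{l>k}2^{k-l}\big(\varphi_{k,l}*|m_l|-|m_k|\big).
\]
Both $g_k$ and $D_k$ are nonnegative. The sum of the integrals $\int g_k$ telescopes, so
\[
\sum_k\int(g_k+D_k)\le C\|m\|_{L^1}.
\]

We use nested grids of cubes, where a cube $Q$ of level $k$ has diameter $h_k/32$. We write $h_Q:=h_k$ and choose $y_Q\in Q$ with $D_k(y_Q)\le\fint_QD_k$. Put
\[
U_Q:=B(y_Q,h_k/16),\qquad\vartheta_Q:=h_k|m_k(y_Q)|,\qquad d_Q:=h_k\fint_QD_k .
\]
Choose a unit symmetric matrix $P_Q$ with $m_k(y_Q)=|m_k(y_Q)|P_Q$. We have $\sum_Qh_Q^{n-1}d_Q\le C\|m\|_{L^1}$. Since $m_k=\varphi_{k,l}*m_l$,
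\begin{align}
\sum_{l>k}2^{k-l}h_k^{1-n}\int_{8U_Q}\big(|m_l|-P_Q\cdot m_l\big)&\le Cd_Q,\label{eq:mis}\\
\sum_{l>k}2^{k-l}h_k^{1-n}\int_{8U_Q}|m_l|&\le C(\vartheta_Q+d_Q).\label{eq:ess}
\end{align}

Averaging with $\varphi_l$ preserves rigid motions. So the Poincar\'e inequality on small balls gives $\|w-\varphi_l*w\|_{L^1(4U_Q)}\le Ch_l\|\E w\|_{L^1(8U_Q)}$ for $l>k$. We apply this to $w=\varphi_{l+1,\infty}*v$ and sum over $l$, and we apply the Poincar\'e inequality on $4U_Q$ to $\varphi_{k+1,\infty}*v$. By \eqref{eq:ess} we obtain $a_Q\in\Rig$ with
\begin{equation}\label{eq:osc}
\fint_{4U_Q}|v-a_Q|\le C(\vartheta_Q+d_Q).
\end{equation}

\subsection{A maximum principle}
As long as the direction of the strain stays nearly constant, the longitudinal components of $v$ are nearly monotone along a cone of lines.

\begin{lemma}\label{lem:max}
There is $\alpha>0$ with the following property. Let $Q_0\supset\dots\supset Q_p$ be cubes of consecutive levels with $|P_{Q_j}-P_{Q_0}|\le\alpha$ for $j<p$. Then
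\[
\vartheta_{Q_p}+\sup_{U_{Q_p}}|a_{Q_p}-a_{Q_0}|\le C\Xi,\qquad\text{where }\ \Xi:=\vartheta_{Q_0}+\sum_{j\le p}d_{Q_j}.
\]
\end{lemma}

\begin{proof}
We may assume $p\ge1$. After replacing $v$ by $-v$ if necessary, there is a unit vector $e$ with $P_{Q_0}e\cdot e\ge n^{-1/2}$. Choose a simplex of symmetric matrices that contains $e\otimes e$ in its interior and whose vertices $A_i$ lie within $(4\sqrt n)^{-1}$ of $e\otimes e$. For small $\alpha$ and $|z-e|\le\alpha$ we can write $z\otimes z=\sum_i\beta_i(z)A_i$ with smooth $\beta_i\ge c$.

Let $Q=Q_j$ with $j<p$, and let $k$ be its level. For every symmetric matrix $X$,
\begin{equation}\label{eq:cone}
A_i\cdot X\ge c|X|-C(|X|-P_Q\cdot X).
\end{equation}
Indeed, $A_i\cdot X\ge c|X|$ if $X/|X|$ is within $\alpha$ of $P_Q$, and $|X|-P_Q\cdot X\ge\alpha^2|X|/2$ otherwise.

\emph{Step 1: Positivity.} Let $f\ge0$ be supported in $4U_Q$, with Lipschitz constant at most $C/h_k$. We claim that
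\begin{equation}\label{eq:pos}
h_k^{1-n}\int f\,A_i\cdot m\ge c\,h_k^{1-n}\Big|\int fm\Big|-Cd_Q .
\end{equation}
Put $R_{k+1}:=f$ and $L_l:=C2^{l-k}/h_k$, and define recursively
\[
f_l:=(R_l-2h_lL_l)_+,\qquad R_{l+1}:=R_l-\varphi_{l,\infty}*f_l .
\]
By induction, $R_l$ is $L_l$-Lipschitz and $0\le R_{l+1}\le\min\{R_l,4h_lL_l\}$. Hence $f=\sum_{l>k}\varphi_{l,\infty}*f_l$, where $0\le f_l\le C2^{k-l}$ and $f_l$ is supported in $4U_Q$. So $\int fm=\sum_l\int f_lm_l$, and \eqref{eq:pos} follows from \eqref{eq:cone} and \eqref{eq:mis}.

\emph{Step 2: Monotonicity.} Let $\psi$ be a fixed smooth probability density supported in $B(e,\alpha)$, with barycentre $\bar z$, and put $r_j:=h_{Q_j}/16$. Define
\[
F_\pm(x,s):=\int v(x\pm sz)\cdot z\,\psi(z)\,dz,\qquad\text{so that}\qquad
\pm\partial_sF_\pm=\int m(x\pm sz)z\cdot z\,\psi(z)\,dz .
\]
By \eqref{eq:pos}, $\pm\partial_sF_\pm\ge-Cd_{Q_j}/h_{Q_j}$ for $j<p$, $x\in U_{Q_j}$ and $r_{j+1}\le s\le r_j$. The balls $U_{Q_j}$ are nested. So for $j\le p$ and $x\in U_{Q_j}$,
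\[
F_+(x,r_j)\le F_+(x,r_0)+C\Xi,\qquad F_-(x,r_j)\ge F_-(x,r_0)-C\Xi .
\]
Every $a\in\Rig$ satisfies $a(x\pm sz)\cdot z=a(x)\cdot z$. Hence \eqref{eq:osc} gives
\[
|F_\pm(x,r_j)-a_{Q_j}(x)\cdot\bar z|\le C(\vartheta_{Q_j}+d_{Q_j}).
\]
Combining these estimates, we obtain
\begin{gather}
|(a_{Q_p}-a_{Q_0})(x)\cdot\bar z|\le C(\Xi+\vartheta_{Q_p})\qquad\text{for }x\in U_{Q_p},\label{eq:m1}\\
F_+(x,r_{p-1})-F_-(x,r_{p-1})\le C\Xi\qquad\text{for }x\in U_{Q_{p-1}}.\label{eq:m2}
\end{gather}

\emph{Step 3: The bound for $\vartheta_{Q_p}$.} Let $k$ be the level of $Q_{p-1}$. We integrate \eqref{eq:m2} against a smooth probability density $\zeta$ on scale $h_k$, supported in $U_{Q_{p-1}}$, with $\zeta\ge ch_k^{-n}$ on $B(y_{Q_p},3h_{k+1})$. The left-hand side becomes $h_k^{1-n}\sum_i\int f^{(i)}A_i\cdot m$, where
\[
f^{(i)}(y):=h_k^{n-1}\int_{-r_{p-1}}^{r_{p-1}}\int\zeta(y-sz)\beta_i(z)\psi(z)\,dz\,ds .
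\]
Each $f^{(i)}$ is admissible in \eqref{eq:pos}, and $f^{(i)}\ge c$ on $B(y_{Q_p},2h_{k+1})$. We may therefore split $f^{(1)}$ into $c'h_k^n\varphi_{k+1,\infty}(\cdot-y_{Q_p})$ and a nonnegative remainder, both admissible. Applying \eqref{eq:pos} to all these functions gives $\vartheta_{Q_p}\le C\Xi$.

Finally, we use \eqref{eq:m1} for $n$ choices of $\psi$ with linearly independent barycentres.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:whole}}
We call the cubes of level zero \emph{tops}. The \emph{successors} of a top $T$ are the maximal cubes $Q\subset T$ with $|P_Q-P_T|>\alpha$, and they are again called tops. Let $\mathcal T(T)$ consist of the cubes in $T$ that are not strictly contained in a successor. Put
\[
\Delta(T):=\sum_{R\in\mathcal T(T)}\Big(h_R^{n-1}d_R+\int_{B(y_R,3h_R)}g_{k(R)}\Big),
\]
where $k(R)$ is the level of $R$. Each cube belongs to at most two of the families $\mathcal T(T)$, so $\sum_T\Delta(T)\le C\|m\|_{L^1}$. We claim that
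\begin{equation}\label{eq:tree}
\sum_{Q\text{ successor of }T}\mu(Q)\vartheta_Q\le\tfrac12\mu(T)\vartheta_T+C\Delta(T).
\end{equation}

For a successor $Q$ let $e_Q:=\sum_{Q\subset R\subset T}d_R$. Then $\sum_Q\mu(Q)e_Q\le C\Delta(T)$, and $\vartheta_Q\le C(\vartheta_T+e_Q)$ by Lemma~\ref{lem:max}. This takes care of the successors with $\vartheta_Q\le\vartheta_T/2$ or $e_Q\ge\vartheta_T$. The remaining ones satisfy $\vartheta_T/2<\vartheta_Q\le C\vartheta_T$.

Consider finitely many of these. By Vitali's lemma they contain a subfamily $\mathcal G$ with disjoint balls $B(y_Q,2h_Q)$ such that their contribution to \eqref{eq:tree} is at most $C\sum_{\mathcal G}h_Q^{n-1}\vartheta_Q$. The function $\Phi(X):=|X|-P_T\cdot X\ge0$ satisfies
\begin{equation}\label{eq:Phi}
\varphi_i*\Phi(m_{i+1})=\Phi(m_i)+g_i .
\end{equation}
For $Q\in\m\mathcal G$ of level $i$ we have $h_i\Phi(m_i(y_Q))\ge\alpha^2\vartheta_Q/2$, and therefore
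\[
h_Q^{n-1}\vartheta_Q\le C\int_{B(y_Q,h_i)}\Phi(m_{i+1}).
\]
Let $N_i$ be the union of the balls $B(y_Q,2h_i)$ over the $Q\in\mathcal G$ of level at least $i$. The set $N_{i+1}$ and the balls $B(y_Q,h_i)$, for $Q\in\mathcal G$ of level $i$, are mutually disjoint, and $\varphi_i*\mathbf 1_{N_i}=1$ on all of them. Integrating \eqref{eq:Phi} over $N_i$ gives
\[
\int_{N_{i+1}}\Phi(m_{i+1})+\sum_{Q\in\mathcal G,\ k(Q)=i}\int_{B(y_Q,h_i)}\Phi(m_{i+1})\le\int_{N_i}\Phi(m_i)+\int_{N_i}g_i .
\]
We sum over $i>k(T)$. Since $N_{k(T)+1}\subset8U_T$, the initial term is at most $Ch_T^{n-1}d_T$ by \eqref{eq:mis}. The set $N_i$ is covered by the balls $B(y_R,3h_i)$ with $R\in\mathcal T(T)$ of level $i$. Hence $\sum_{\mathcal G}h_Q^{n-1}\vartheta_Q\le C\Delta(T)$, which proves \eqref{eq:tree}.

The tops of level zero satisfy $\sum_T\mu(T)\vartheta_T\le C\|m\|_{L^1}$. Summing \eqref{eq:tree} generation by generation gives the same bound for the sum over all tops.

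Now let $x\in Q$, and let $Q_0\ni x$ have level zero. Then $B(x,h_Q/32)\subset U_Q$. We apply Lemma~\ref{lem:max} from one top containing $Q$ to the next, and from the last one to $Q$. With \eqref{eq:osc} this yields
\[
\fint_{B(x,h_Q/32)}|v|\le C\Big(\int_{4U_{Q_0}}|v|+\sum_{\text{tops }T\ni x}\vartheta_T+\sum_{R\ni x}d_R\Big).
\]
The right-hand side does not depend on $Q$, and its $\mu$-integral is at most $C\|v\|_{\BD(\R^n)}$.\qed

\section{Traces}\label{sec:traces}

\subsection{Proof of Theorem~\ref{thm:main}}
For (a)$\Rightarrow$(b), apply (a) to maps of the form $\phi e_1$.

Assume (b). Testing with a Lipschitz cut-off function for a ball gives \eqref{U}. Let $E\subset\Omega$ have finite perimeter in $\Omega$. Since $\Hs(\partial\Omega)<\infty$, Federer's criterion shows that $E$ has finite perimeter in $\R^n$. At the points of its reduced boundary that lie on $\partial\Omega$ we have $(\mathbf 1_E)^*\ge\frac12$. Hence $P(E;\R^n)\le C(|E|+P(E;\Omega))$. The Euclidean isoperimetric inequality now gives \eqref{I} for small $v_0$, so (c) holds.

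Assume (c). For $x\in\partial\Omega$, \eqref{I} shows that $f(r):=|\Omega\cap B(x,r)|>0$ satisfies $f^{(n-1)/n}\le Kf'$ for almost all small $r$. Thus $f(r)\ge(r/nK)^n$. Given $u\in\BD(\Omega)$, let $v$ be the extension from Theorem~\ref{thm:ext}. Then
\[
u^*(x)\le C\sup_{r\le1/32}\fint_{B(x,r)}|v|\,dy .
\]
Proposition~\ref{prop:whole}, applied to the restriction of $M^{-1}\Hs$ to $\partial\Omega$, gives (a).\qed

\subsection{Trace operator and Gau{\ss}--Green Formula}
Let $\partial^*\Omega$ be the reduced boundary, $\nu_\Omega$ the outer normal, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$.

\begin{corollary}\label{cor:gauss}
Let $\Omega$ satisfy the conditions of Theorem~\ref{thm:main}. Then $\BD(\Omega)$ embeds into $L^{n/(n-1)}(\Omega)$, and compactly into $L^1(\Omega)$. There is a bounded linear operator $\tr\colon\BD(\Omega)\to L^1(\partial^*\Omega;\Hs^{n-1})$ such that
\[
\lim_{r\to0}\fint_{B(x,r)\cap\Omega}|u-\tr(u)(x)|\,dy=0\qquad\text{for $\Hs^{n-1}$-a.e. }x\in\partial^*\Omega .
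\]
If $\Hs^{n-1}(\partial\Omega\setminus\partial^*\Omega)=0$, then for all $\phi\in C^1_c(\R^n)$
\[
\int_\Omega\phi\,d\E u+\int_\Omega u\odot\nabla\phi\,dx=\int_{\partial^*\Omega}\phi\,\tr(u)\odot\nu_\Omega\,d\Hs^{n-1}.
\]
\end{corollary}

\begin{proof}
The embeddings follow from Theorem~\ref{thm:ext}. Let $v$ extend $u$. By \cite{ACD,Bab}, $|\E v|$ vanishes on $\Hs$-null sets. By the same references, $v$ has outer and inner Lebesgue limits $v^+,v^-$ almost everywhere on the rectifiable set $\partial^*\Omega$, and $\E v=(v^+-v^-)\odot\nu_\Omega\,\Hs$ there. We put $\tr(u):=v^-$. The stated limit follows because $\Omega$ blows up to a half-space, and it shows that $\tr$ is well defined and linear. It is bounded by Theorem~\ref{thm:main}.

We apply the Gau{\ss}--Green formula on $\Omega$ to radial mollifications of $v$ and pass to the limit. The term containing $\E v$ tends to
\[
\int_\Omega\phi\,d\E u+\frac12\int_{\partial^*\Omega}\phi\,(v^+-v^-)\odot\nu_\Omega\,d\Hs .
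\]
By Proposition~\ref{prop:whole} and dominated convergence, the boundary term tends to $\frac12\int_{\partial^*\Omega}\phi\,(v^++v^-)\odot\nu_\Omega\,d\Hs$. Subtracting gives the formula.
\end{proof}

\subsection{Failure without the density bound}
We prove Theorem~\ref{thm:counter} by concentrating a shear on a set that almost all lines parallel to the axes miss. Related iterated oscillations occur in constructions for Ornstein's theorem \cite{Orn,CFM}.

\begin{lemma}\label{lem:shear}
Let $g\in C_c^\infty(0,1)$ and $\eps>0$. There are a compact set $Z\subset[0,1]\times\spt g$, whose projections onto both axes are null sets, and a map $u$, smooth on $D\setminus Z$, such that $|u-g(x_2)e_1|\le\eps$ and $|\E u|\le\eps$ on $D\setminus Z$.
\end{lemma}

\begin{proof}
Take a smooth $1$-periodic function $\chi$ with $\chi'=-1$ outside a closed periodic set of density $\frac14$, and let $\chi_L(t):=\chi(Lt)/L$. Start from $u_0:=g(x_2)e_1$ and $f_0:=g'(x_2)$ on $\overline D$, so that $\E u_0=f_0\,e_1\odot e_2$. Alternating between $i=1$ and $i=2$, define
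\[
u_{k+1}:=u_k+f_k\,\chi_L(x_i)\,e_{3-i},\qquad f_{k+1}:=f_k\big(1+\chi_L'(x_i)\big).
\]
Then
\[
\E u_{k+1}-f_{k+1}\,e_1\odot e_2=\E u_k-f_k\,e_1\odot e_2+\chi_L(x_i)\,\nabla f_k\odot e_{3-i}.
\]
We choose $L=L_k$ so large that the last term and $u_{k+1}-u_k$ are bounded by $2^{-k-1}\eps$, and that the measure of the $i$-th projection of $\spt f_k$ is at least halved in passing to $\spt f_{k+1}$. The supports decrease to a compact set $Z$ with null projections. Locally away from $Z$ the sequence $(u_k)$ is eventually constant, and its limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $j\ge2$ choose $g_j\in C_c^\infty(2^{-j-1},2^{-j})$ with $0\le g_j\le1$ and $g_j=1$ on an interval of length $2^{-j-2}$. Lemma~\ref{lem:shear} with $\eps=2^{-j}$ gives $Z_j$ and $u_j$. The set $\Omega:=D\setminus\bigcup_jZ_j$ is open, and almost every horizontal and vertical section of $D$ lies in $\Omega$. The characterisations of $\BV$ and $W^{1,p}$ by one-dimensional sections therefore give $\BV(\Omega)=\BV(D)$ and $W^{1,p}(\Omega)=W^{1,p}(D)$.

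On the other hand, $\|u_j\|_{\BD(\Omega)}\le C2^{-j}$ and $\|u_j\|_{L^2}\ge c\,2^{-j/2}$, so $\BD(\Omega)$ does not embed into $L^2(\Omega)$. If $\nabla u_j\in L^1(\Omega)$, then $u_j\in W^{1,1}(D)$ and $\|u_j\|_{\BD(D)}\le C2^{-j}$. For large $j$ this contradicts the Sobolev inequality in $\BD(D)$.
\end{proof}

\end{document}
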